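\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EDM}{\mathsf{EDM}}
\newcommand{\DM}{\mathsf{EDM_{DM}}}
\newcommand{\BG}{\mathsf{EDM_{BG}}}
\newcommand{\T}{\mathsf{EDM_{T}}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\DF}{\mathsf{DF{=}F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The three forms of the Erd\H{o}s--Dushnik--Miller theorem]
{An elementary separation of the three forms of the
Erd\H{o}s--Dushnik--Miller theorem}
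\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard and Tachtsis showed that, without the axiom of choice, the
Erd\H{o}s--Dushnik--Miller theorem splits into three inequivalent forms, and
that the middle form holds in the Fraenkel--Mostowski models
$\cN12(\aleph_1)$ and $\cN9$. We give a short and elementary proof of these
results. The original arguments for both models rest on the small index
theorem of Dixon, Neumann and Thomas. We use instead an almost disjoint family
in the first model and a commutator identity in the second.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

Our aim is to simplify the proof of the main result of Howard and Tachtsis
\cite{HT}. Their paper, which builds on work of Banerjee and Gopaulsingh
\cite{BG} and of Tachtsis \cite{Ta}, asks how much choice is needed for the
following classical theorem.

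\begin{theorem}[\cite{DM}]\label{T:classical}
Assume the axiom of choice, $\AC$. Every infinite graph $(V,E)$ has an
independent set of size $\aleph_0$ or a clique of size $|V|$.
\end{theorem}

Without $\AC$ the size conditions can be read in several ways. Following
\cite{HT}, let $\EDM(P,Q,R)$ be the statement that every graph $(V,E)$ with
$V$ of size $P$ has an independent set of size $Q$ or a clique of size $R$.
Here $P$ is ${\nleq}\aleph_0$ or ${>}\aleph_0$; $Q$ is ${\nless}\aleph_0$ or
${\geq}\aleph_0$; and $R$ is ${\nleq}\aleph_0$, ${>}\aleph_0$ or ${=}|V|$.
Among these twelve forms are those of \cite{DM}, \cite{BG} and \cite{Ta}:
\begin{align*}
\DM&=\EDM({\nleq}\aleph_0,{\geq}\aleph_0,{=}|V|),\\
\BG&=\EDM({\nleq}\aleph_0,{\geq}\aleph_0,{\nleq}\aleph_0),\\
\T&=\EDM({\nleq}\aleph_0,{\nless}\aleph_0,{\nleq}\aleph_0).
\end{align*}
The result we prove is the following. The models are named as in \cite{HR}
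and are described in Section~\ref{S:FM}.

\begin{theorem}[Howard and Tachtsis \cite{HT}]\label{T:main}
The twelve forms fall into exactly three equivalence classes. More precisely:
\begin{enumerate}
\item In $\ZF$, and in $\ZFA$, each form is equivalent to one of $\DM$, $\BG$
and $\T$, and $\AC\Leftrightarrow\DM\Rightarrow\BG\Rightarrow\T$.
\item In the models $\cN1$ and $\cN26$, $\T$ is true and $\BG$ is false.
\item In the models $\cN12(\aleph_1)$ and $\cN9$, $\BG$ is true and $\DM$ is
false.
\end{enumerate}
\end{theorem}

In \cite{HT} the truth of $\T$ in part (2) is quoted from \cite{BG} and
\cite{Ta}. Most of the work goes into part (3), which answers two questions
from \cite{Ta}. In each model the proof considers the stabilizer of a vertex
in a copy of $\Sym(\omega)$ and splits into cases according to its index. When
the index is small, the theorem of Dixon, Neumann and Thomas \cite{DNT}
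attaches a finite set to the vertex. Further lemmas, different for the two
models, show that this set controls the vertex under the whole group. One
point of the set is then moved to produce a clique or an independent set.

We keep only the last step (Lemma~\ref{L:hom}), which turns out not to need
the finite set. So the small index theorem and the lemmas built on it can be
dropped, and part (2) follows in a few lines as well. The proof of
Theorem~\ref{T:main} uses nothing beyond Theorem~\ref{T:classical} and
textbook set theory.

Several ingredients come from earlier work. The graphs in
Section~\ref{S:Reducing} are variants of those in \cite{HT}. Copying a set of
atoms into a non-well-orderable set is the method of Blass \cite{Bl} for
Ramsey's theorem in $\cN1$. Almost disjoint families also occur in the proof
of the small index theorem. The two devices used for $\cN9$, displacing a
subgroup so that it commutes with its conjugate and writing a permutation as a
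commutator by infinite repetition, are classical in group theory; compare
Anderson \cite{An} and Ore \cite{Ore}.

\section{Definitions}

\begin{definition}
A set $X$ is \emph{denumerable} if $|X|=\aleph_0$, \emph{uncountable} if
$|X|\nleq\aleph_0$, \emph{infinite} if $|X|\nless\aleph_0$, and \emph{Dedekind
infinite} if $|X|\geq\aleph_0$. The weak choice principle $\DF$ says that all
infinite sets are Dedekind infinite.
\end{definition}

\begin{definition}
A \emph{graph} is a pair $G=(V,E)$ with $E\subseteq[V]^2$. A set
$W\subseteq V$ is a \emph{clique} if $[W]^2\subseteq E$, \emph{independent} if
$[W]^2\cap E=\emptyset$, and \emph{homogeneous} if it is one or the other.
\end{definition}

Thus an uncountable homogeneous set gives the conclusion of $\T$. If it is
also Dedekind infinite, it gives the conclusion of $\BG$.

\section{From Twelve Forms of $\EDM$ to Three}\label{S:Reducing}

The next proposition is proved in $\ZF$ or in $\ZFA$. It contains part (1) of
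Theorem~\ref{T:main}.

\begin{proposition}\label{P:three}
\leavevmode
\begin{enumerate}
\item The four forms $\EDM(P,Q,{=}|V|)$ are equivalent to $\AC$.
\item The two forms $\EDM(P,{\nless}\aleph_0,{\nleq}\aleph_0)$ are equivalent
to $\T$.
\item The other six forms, including $\BG$, are equivalent to $\T\wedge\DF$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Theorem~\ref{T:classical}, $\AC$ implies all twelve forms. Conversely,
given a set $X$, Hartogs' theorem provides an uncountable aleph
$\kappa\nleq|X|$. Let $(V,E)$ be the disjoint union of the complete graphs on
$X$ and on $\kappa$. Then $|V|>\aleph_0$ and independent sets have at most two
elements, so each of the four forms yields a clique of size $|V|$. As
$\kappa\nleq|X|$, this clique lies in $\kappa$. Hence
$|X|\leq|V|\leq\kappa$, and $X$ is well-orderable.

(2) For an uncountable graph $G$, let $G^+$ be the disjoint union of $G$ and a
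denumerable complete graph. Its vertex set has size ${>}\aleph_0$. An
uncountable clique of $G^+$ lies in $G$, and an independent set of $G^+$ has
at most one vertex outside $G$. So
$\EDM({>}\aleph_0,{\nless}\aleph_0,{\nleq}\aleph_0)$ implies $\T$. The
converse is trivial.

(3) Under $\DF$ the eight forms in (2) and (3) all say the same thing. Each of
the six in (3) implies $\EDM({>}\aleph_0,{\nless}\aleph_0,{\nleq}\aleph_0)$,
and hence $\T$. It remains to refute these six, given an infinite Dedekind
finite set $X$. Such a set is uncountable. If $G$ is the edgeless graph on
$X$, then in $G^+$ all cliques are countable and all independent sets are
Dedekind finite. This refutes the forms in which $Q$ is ${\geq}\aleph_0$. If
$G$ is the complete graph on $X$, then in $G^+$ all independent sets are
finite and each clique is countable or Dedekind finite. This refutes the forms
in which $R$ is ${>}\aleph_0$.
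\end{proof}

\section{$\EDM$ in Fraenkel--Mostowski Models}\label{S:FM}

\subsection{Terminology and Two Lemmas}

Let $\cM$ be a model of $\ZFA+\AC$ with set of atoms $A$, let $\cG$ be a group
of permutations of $A$, and let $\Gamma$ be a normal filter of subgroups of
$\cG$. Let $\cN$ be the resulting Fraenkel--Mostowski model
\cite[Chapter~4]{Je}. Our constructions take place in $\cM$. A group $H$
\emph{fixes} $x$ if $h(x)=x$ for all $h\in H$, and it fixes $x$
\emph{pointwise} if it fixes each element of $x$. Recall that a set
$x\subseteq\cN$ belongs to $\cN$ if and only if some member of $\Gamma$ fixes
it, and is well-orderable in $\cN$ if and only if some member of $\Gamma$
fixes it pointwise.

In the lemmas of this section, $G=(V,E)$ is a graph in $\cN$. The first lemma
is well known; compare \cite[Proposition~3.3]{BG}.

\begin{lemma}\label{L:wo}
Suppose that some $H\in\Gamma$ fixes $W\subseteq V$ pointwise. If $W$ is
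uncountable, in $\cM$ or in $\cN$, then the conclusion of $\BG$ holds for $G$
in $\cN$.
\end{lemma}

\begin{proof}
All subsets of $W$, and all bijections between such subsets and ordinals, are
fixed by $H$ and so lie in $\cN$. Hence each subset of $W$ has the same
cardinality in $\cN$ as in $\cM$. Now apply Theorem~\ref{T:classical} in $\cM$
to the graph induced on $W$.
\end{proof}

A group acts \emph{$2$-transitively} on a set $I$ if it fixes $I$ and can send
any ordered pair of distinct elements of $I$ to any other such pair.

\begin{lemma}\label{L:hom}
Suppose that $H\in\Gamma$ fixes $G$ and acts $2$-transitively on $I\in\cN$.
Let $f\colon I\to V$ be a non-constant function with $h(f(i))=f(h(i))$ for all
$h\in H$ and $i\in I$. Then $f\in\cN$, $f$ is injective, and its range is
homogeneous.
\end{lemma}

\begin{proof}
The group $H$ fixes $f$, so $f\in\cN$. Choose $i,j$ with $f(i)\neq f(j)$. For
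any distinct $k,l\in I$, some member of $H$ sends $(f(i),f(j))$ to
$(f(k),f(l))$. Hence $f(k)\neq f(l)$, and these two vertices are adjacent if
and only if $f(i)$ and $f(j)$ are.
\end{proof}

\subsection{The Models $\cN1$ and $\cN26$}\label{SS:N1}

We describe these two models together with $\cN12(\aleph_1)$. In each of them
$A$ is partitioned into \emph{parts}, and $\cG$ consists of all permutations
that map every part onto itself. Write $\fix(S)$ for the pointwise stabilizer
of $S\subseteq A$ in $\cG$. The filter $\Gamma$ is generated by the groups
$\fix(S)$ with $S$ \emph{small}. The parts and the small sets are as follows,
with sizes computed in $\cM$.
\begin{center}
\begin{tabular}{l|l|l}
model & parts & small sets\\ \hline
$\cN1$ & one, of size $\aleph_0$ & finite\\
$\cN26$ & denumerably many, each of size $\aleph_0$ & finite\\
$\cN12(\aleph_1)$ & one, of size $\aleph_1$ & countable
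\end{tabular}
\end{center}
A \emph{support} of $x$ is a small set $S$ such that $\fix(S)$ fixes $x$. In
that case $\phi[S]$ supports $\phi(x)$ for each $\phi\in\cG$, and $\phi(x)$
depends only on the restriction of $\phi$ to $S$. A set of atoms is
well-orderable in the model exactly when it is small. In particular, $\AC$
fails in all three models.

\begin{lemma}\label{L:transp}
In any of these three models, let $S$ support $G$, and suppose that a
transposition $(a\,b)\in\fix(S)$ moves a vertex $v$. Then, in the model, $G$
has a homogeneous set which is in bijection with a non-well-orderable set of
atoms.
\end{lemma}

\begin{proof}
Let $U\supseteq S\cup\{a,b\}$ be a support of $v$, and let $I$ be the part
containing $a$ and $b$, with $U$ removed. Then $I$ is not small, and $\fix(U)$
acts $2$-transitively on it. Take distinct $c,d\in I$. Since
$(a\,b)=(a\,c)(b\,c)(a\,c)$, one of $(a\,c)$ and $(b\,c)$ moves $v$. By
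symmetry, say that $(a\,c)$ does.

Define $f\colon I\to V$ by $f(i)=(a\,i)(v)$. Every $h\in\fix(U)$ fixes $a$ and
$v$, so $h(f(i))=f(h(i))$. If $f(c)=f(d)$, then
\[
v=(c\,d)(v)=(a\,c)(a\,d)(a\,c)(v)=(a\,c)(a\,d)(a\,d)(v)=(a\,c)(v),
\]
which is false. So $f$ is not constant, and Lemma~\ref{L:hom} applies.
\end{proof}

\begin{theorem}\label{T:N1}
In $\cN1$ and in $\cN26$, $\T$ is true and $\BG$ is false.
\end{theorem}

\begin{proof}
Let $G$ be an uncountable graph in the model, with support $S$. By
Lemma~\ref{L:wo} we may assume that some $\alpha\in\fix(S)$ moves a vertex
$v$. On a finite support of $v$, $\alpha$ agrees with a product of
transpositions from $\fix(S)$. One of these must move $v$, so
Lemma~\ref{L:transp} gives an uncountable homogeneous set. This proves $\T$.
Since $A$ is infinite and Dedekind finite in the model, $\BG$ fails by
Proposition~\ref{P:three}(3).
\end{proof}

\subsection{The Model $\cN12(\aleph_1)$}

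This model was described in Subsection~\ref{SS:N1}. With countable supports
there is one more case to consider, since a permutation may move a vertex
although no transposition does.

\begin{theorem}\label{T:N12}
In $\cN12(\aleph_1)$, $\BG$ is true and $\DM$ is false.
\end{theorem}

\begin{proof}
As $\AC$ fails, so does $\DM$. Let $G$ be an uncountable graph in the model,
with support $S$. Every non-well-orderable set of atoms is uncountable and
Dedekind infinite in this model. So by Lemma~\ref{L:transp} we may assume that
\begin{equation}\label{E:finitary}
\text{every transposition in $\fix(S)$ fixes every vertex.}
\end{equation}
By Lemma~\ref{L:wo} we may also assume that some $\alpha\in\fix(S)$ moves a
vertex $v$. Choose a denumerable $X\subseteq A\setminus S$, closed under
$\alpha$ and $\alpha^{-1}$, such that $S\cup X$ supports $v$. Redefine
$\alpha$ to be the identity outside $X$. This does not change $\alpha(v)$.

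Let $\mathcal{Y}$ be an uncountable family of infinite subsets of $X$ with
pairwise finite intersections. (Identify $X$ with the binary tree and take the
branches.) For each $Y\in\mathcal{Y}$ choose $\pi_Y\in\fix(S)$ with
$\pi_Y[X]=Y$. This is possible because $X$ and $Y$ are denumerable and their
complements in $A\setminus S$ both have size $\aleph_1$. Put
\[
v_Y=\pi_Y(v),\qquad \alpha_Y=\pi_Y\alpha\pi_Y^{-1}.
\]
Then $v_Y$ is a vertex with support $S\cup Y$. The permutation $\alpha_Y$
moves $v_Y$, and it moves no atom outside $Y$.

Let $Y,Z\in\mathcal{Y}$ be distinct. Let $\rho$ be a product of disjoint
transpositions exchanging the finitely many atoms of $Y\cap Z$ with atoms
outside $S\cup X$. By \eqref{E:finitary}, $v_Z=\rho(v_Z)$. So $v_Z$ has the
support $S\cup\rho[Z]$, which is disjoint from $Y$. Therefore $\alpha_Y$ fixes
$v_Z$, and $v_Y\neq v_Z$.

Thus $\{v_Y:Y\in\mathcal{Y}\}$ is uncountable. It is fixed pointwise by
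$\fix(S\cup X)$, and Lemma~\ref{L:wo} finishes the proof.
\end{proof}

\subsection{The Model $\cN9$}

This is the model of Halpern and Howard \cite{HH}. Its atoms are identified
with the eventually zero sequences of natural numbers. Given $n\in\omega$,
write each atom as $x\cat t$ with $x\in\omega^n$, and call $t$ its
\emph{$n$-tail}. The atoms with a given $n$-tail form an \emph{$n$-block}. Let
$A_n$ be the $n$-block whose tail is the zero sequence $\mathbf 0$.

The group $\cG$ consists of the permutations of $A$ which, for some $n$, move
only atoms of $A_n$. The filter $\Gamma$ is generated by the subgroups
$\cG_0\supseteq\cG_1\supseteq\cdots$, where $\cG_n$ consists of the members of
$\cG$ of the form
\[
x\cat t\longmapsto x\cat p(t)\qquad(x\in\omega^n),
\]
with $p$ a permutation of the tails and $p(\mathbf 0)=\mathbf 0$.

Let $I_m$ be the set of $m$-blocks other than $A_m$. It belongs to $\cN9$, and
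$\cG_m$ acts $2$-transitively on it. No $\cG_k$ fixes $I_m$ pointwise, whereas
$\cG_{m+1}$ fixes each of the infinitely many $m$-blocks inside $A_{m+1}$. So
in $\cN9$ the set $I_m$ is Dedekind infinite and not well-orderable.

\begin{theorem}\label{T:N9}
In $\cN9$, $\BG$ is true and $\DM$ is false.
\end{theorem}

\begin{proof}
As $\AC$ fails, so does $\DM$. Let $G=(V,E)$ be an uncountable graph in the
model, fixed by $\cG_n$. By Lemma~\ref{L:wo} we may assume that some
$\alpha\in\cG_n$ moves a vertex $v$. Choose $m\geq n+2$ so large that $\cG_m$
fixes $v$ and $\alpha$ moves only atoms of $A_{m-1}$. Put
\[
X=A_m\setminus A_n,\qquad W=\{w\in V:\cG_m\text{ fixes }w\}.
\]

For $B\in I_m$ with $m$-tail $t$, let $\sigma_B$ exchange each atom
$x\cat\mathbf 0$ of $X$ (where $x\in\omega^m$) with $x\cat t$, and fix all
other atoms. Whether $x\cat\mathbf 0\in X$ does not depend on the first $n$
terms of $x$, so $\sigma_B\in\cG_n$. Also $h\sigma_Bh^{-1}=\sigma_{h(B)}$ for
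$h\in\cG_m$. Hence, for each $w\in W$, the function
\[
f_w\colon I_m\to V,\qquad f_w(B)=\sigma_B(w),
\]
satisfies $h(f_w(B))=f_w(h(B))$ for all $h\in\cG_m$. If some $f_w$ is not
constant, Lemma~\ref{L:hom} gives a homogeneous set of size $|I_m|$ in $\cN9$,
and we are done. We suppose that every $f_w$ is constant and derive a
contradiction.

Let $K$ be the group of those members of $\cG_n$ which move only atoms of $X$.
They commute with the members of $\cG_m$, which move no atom of $X$. So $K$
acts on $W$. Take distinct $B,C\in I_m$ and put $\theta=\sigma_B\sigma_C$. By
our supposition $\theta$ fixes $W$ pointwise, and $\theta[X]\subseteq C$ is
disjoint from $X$. For $\beta,\gamma\in K$, the permutation
$\theta\beta\theta^{-1}$ therefore acts on $W$ as $\beta$ does, and it
commutes with $\gamma$ because it moves only atoms of $\theta[X]$. So $\beta$
and $\gamma$ commute on $W$, that is,
\begin{equation}\label{E:comm}
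\beta\gamma\beta^{-1}\gamma^{-1}\text{ fixes $W$ pointwise for all }
\beta,\gamma\in K.
\end{equation}

Now $K$, through its action on the $n$-blocks inside $X$, is the full
symmetric group on those blocks. Denumerably many of them lie inside $A_{m-1}$
and denumerably many lie outside. So we can label them by
$\mathbb{Z}\times\omega$ in such a way that $\alpha$ moves only points of the
row $\{0\}\times\omega$. Let $\beta\in K$ act as a copy of $\alpha$ on each
row $\{k\}\times\omega$ with $k\geq0$, and trivially on the other rows. Let
$\gamma\in K$ be the shift $(k,l)\mapsto(k+1,l)$. Then
$\gamma\beta^{-1}\gamma^{-1}$ cancels $\beta$ on the rows with $k\geq1$ and is
trivial elsewhere, so $\alpha=\beta\gamma\beta^{-1}\gamma^{-1}$. Since
$\alpha$ moves $v\in W$, this contradicts \eqref{E:comm}.
\end{proof}

\section{Summary of the results}

Proposition~\ref{P:three} gives
\[
(\DM\Leftrightarrow\AC)\ \Longrightarrow\
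(\BG\Leftrightarrow\T\wedge\DF)\ \Longrightarrow\ \T,
\]
where each pair of parentheses encloses equivalent statements, and it places
each of the twelve forms in one of these three classes. The first implication
cannot be reversed in $\ZFA$, by Theorem~\ref{T:N12} or Theorem~\ref{T:N9}.
Neither can the second, by Theorem~\ref{T:N1}. This completes the proof of
Theorem~\ref{T:main}. The further results of \cite{HT}, which compare the
three forms with other weak choice principles, are not revisited here.

\section{Concluding remarks}

\begin{remark}
The difficulty in Theorem~\ref{T:main}(3) comes from the particular models. It
is known that $\BG\wedge\neg\AC$ is easy to obtain if one may choose the
model; see \cite[Theorem~4.1]{BG} and the last section of \cite{HT}. For
example, take $\aleph_2$ atoms, all permutations, and supports of size at most
$\aleph_1$. Any $\aleph_1$ or fewer vertices then have a common support, so
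Lemma~\ref{L:wo} alone gives $\BG$. A reader who wants only the inequivalence
of the three forms may therefore stop at Theorem~\ref{T:N1}.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{T:N9} shows more than $\BG$. In $\cN9$, every graph
whose vertex set is not well-orderable has a homogeneous set which is not
well-orderable.
\end{remark}

\begin{remark}
As in \cite{HT}, the separating models above have atoms. Both separations pass
to $\ZF$ by Pincus's theorem that a finite conjunction of injectively
boundable statements which holds in a Fraenkel--Mostowski model is consistent
with $\ZF$ (\cite{Pi}; see \cite[Note~103]{HR}). Such statements include those
of the forms $\exists x\,\varphi(x)$ and
$\forall x\,(\aleph_1\nleq|x|\rightarrow\varphi(x))$, where the quantifiers of
$\varphi$ can be restricted to a fixed finite iterate of the power set of
$x\cup\omega$.

The negations of $\AC$ and $\DF$ can be written in the first form, and $\DF$
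in the second. The restriction of $\T$ to graphs with $\aleph_1\nleq|V|$ also
has the second form. This restriction implies $\T$, because $\ZF$ proves that
every graph on $\omega_1$ has a denumerable independent set or a clique of
size $\aleph_1$ (Karagila \cite{Ka}; see Shen \cite{Sh} for a combinatorial
proof). By Proposition~\ref{P:three} and Theorems~\ref{T:N1} and~\ref{T:N12},
each of $\T\wedge\neg\BG$ and $\BG\wedge\neg\DM$ is therefore consistent with
$\ZF$, if $\ZF$ is consistent.
\end{remark}

\end{document}
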